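# A short proof of the Talreja–Whitt limit theorem for waiting times in many-server queues with abandonment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Talreja and Whitt obtained a diffusion limit for the virtual waiting time process of the overloaded M/M/n+M queue, jointly with the arrival, departure, abandonment and queue-length processes. We prove it from one pathwise identity, Doob's inequalities and the martingale central limit theorem. We also show that the limit depends on how the systems with stopped arrivals are coupled, and we prove the theorem both for their coupling and for the actual virtual waiting time. Their general limit theorems, including the critically loaded case and the two-parameter version of Puhalskii's theorem, follow from one further elementary lemma.

## 1. The theorem

Fix $\lambda>\mu>0$ and $\theta>0$. System $n$ has $n$ servers working first come, first served (FCFS). Arrivals are Poisson with rate $n\lambda$, and service and patience times are exponential with rates $\mu$ and $\theta$. These inputs are independent of each other and of the initial state.

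Let $A_n,D_n,L_n$ count arrivals, service completions and abandonments, and let $X_n$ be the number in system. Put
$$q=\frac{\lambda-\mu}{\theta},\qquad w=\frac1\theta\log\frac\lambda\mu,$$
$$(\hat A_n,\hat D_n,\hat L_n,\hat X_n)(t)=n^{-1/2}\big[(A_n,D_n,L_n,X_n)(t)-n(\lambda t,\ \mu t,\ \theta qt,\ 1+q)\big].$$

Let $X_n^\tau$ be the number in system when arrivals after time $\tau$ are deleted, and set
$$V_n(\tau)=\inf\{s\ge0:X_n^\tau(\tau+s)<n\},\qquad \hat V_n=\sqrt n\,(V_n-w).$$
To make $V_n$ a process in $\tau$, we must say how the stopped systems are coupled. In each of them, service completions are $S\big(n^{-1}\int_0^t (X_n^\tau\wedge n)\,ds\big)$, for one Poisson process $S$ of rate $n\mu$. For abandonments there are two choices.

**(a) Each customer keeps its patience time.** Under FCFS, later arrivals do not affect earlier ones. So $V_n(\tau)$ is the actual virtual waiting time: the wait of an infinitely patient customer who arrives at $\tau$.

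**(b) All systems share one clock.** Abandonments are $\Pi\big(\theta\int_0^t(X_n^\tau-n)^+ds\big)$, with the same unit Poisson process $\Pi$ for all $\tau\le\infty$. This is the construction of Talreja and Whitt [TW, (6.12)].

Define
$$q^\tau(t)=\theta^{-1}\big(\lambda e^{-\theta(t-\tau)^+}-\mu\big)^+,\qquad \Lambda^\tau(t)=\theta\int_0^tq^\tau(s)\,ds.$$
The function $q^\tau$ equals $q$ on $[0,\tau]$ and vanishes from $\tau+w$ on. It is nondecreasing and Lipschitz in $\tau$. Let $W$ be the continuous centered Gaussian field given by
$$\text{(a)}\quad E\,W^\sigma(s)W^\tau(t)=\Lambda^{\sigma\wedge\tau}(s\wedge t),\qquad\qquad\text{(b)}\quad W^\tau(t)=B_3(\Lambda^\tau(t)).$$
Here and below the $B_i$ are standard Brownian motions. In (a), one can take $W^\tau(t)$ to be the white-noise mass of the region under the graph of $\theta q^\tau$ over $[0,t]$. Kolmogorov's criterion gives a continuous version.

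With $\xi,B_1,B_2,W$ independent, let $\hat X^\tau$ solve
$$\hat X^\tau(t)=\xi+\sqrt\lambda B_1(t\wedge\tau)-\sqrt\mu B_2(t)-W^\tau(t)-\theta\int_0^t\hat X^\tau(s)\,ds,\qquad t\le\tau+w.\tag{1}$$

**Theorem 1.** *Suppose $\hat X_n(0)\Rightarrow\xi$. In each of the cases (a) and (b),*
$$(\hat A_n,\hat D_n,\hat L_n,\hat X_n,\hat V_n)\Rightarrow(\hat A,\hat D,\hat L,\hat X,\hat V)\quad\text{in }D[0,\infty)^5,$$
*where $\hat A=\sqrt\lambda B_1$, $\hat D=\sqrt\mu B_2$, $\hat X(t)=\hat X^t(t)$, $\hat L=\xi+\hat A-\hat D-\hat X$, and*
$$\hat V(\tau)=\hat X^\tau(\tau+w)/\mu.$$

Case (b) is Theorem 6.3 of [TW], with the same hypothesis and the same joint convergence. The accompanying fluid limits are immediate consequences. The sign of the drift in (1) is that of [TW, (6.17)]; their (6.8) has a misprint. Case (a) is the theorem for the actual waiting time. Section 3 shows that the two limits $\hat V$ have the same one-dimensional laws but are different processes.

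### Previous proofs

Whitt [W] proved the limit for the queue length. Stopping the arrivals is due to Mandelbaum, Massey, Reiman and Stolyar [MMRS].

The proof in [TW] develops composition, inversion and integral maps on a two-parameter Skorokhod space. It proves a two-parameter limit for $X_n^\tau(t)$, with estimates for the crossing of level $n$. It then applies a two-parameter extension of Puhalskii's first-passage theorem [P].

Later work treats more general models. Liu and Whitt [LW] obtain a joint limit for $G_t/M/s_t+GI$ queues from two-parameter limits for infinite-server queues. Their overloaded periods start from an empty fluid queue. See also [ACL].

The shortest route I know to a process limit for $V_n$ is that of Jennings and Reed [JR] for one server and of Huang, Mandelbaum, Zhang and Zhang [HMZZ] for many; see also [H2]. One writes a nonlinear equation for the waiting time, establishes its fluid behavior, and passes to the diffusion limit through the solution map of an integral equation. This route assumes convergence of the initial waiting time. To reach Theorem 1(a), one must also derive that assumption from the initial queue length and prove joint process convergence with $\hat X_n$ and $\hat L_n$.

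### What is new

The main contribution is the proof in Section 2, which rests on two observations.

1. After multiplication by $e^{\theta t}$, the stopped queue is an explicit linear function of the noise, and its abandonment noise stops changing once it empties. This gives an exact equation, (10), for $V_n(\tau)$. The abandonment noise enters only through its final value, which is a process in the single parameter $\tau$.
2. For the actual queue, the abandonment noise is a martingale in $t$ and also a martingale in $\tau$. The first property gives the joint finite-dimensional limits, and the second turns them into a process limit.

The proof needs no two-parameter function space, first-passage theorem, Gronwall argument or separately proved fluid limit. The queue-length limit comes from the same identity. The method uses exponential patience, so it does not replace the later papers in their wider settings.

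The Ornstein–Uhlenbeck form of the limit in (a) is known from those papers. I have not seen its disagreement with (b) pointed out.

Several ingredients are borrowed:

- Always-busy auxiliary systems are used in [DHT] and [H1]. For fixed $\tau$, [H1] solves the analogue of (1) with an integrating factor.
- Martingales indexed by customers are used in [RW].
- That martingales can inherit tightness from their finite-dimensional limits is due to Loynes [L] and Aldous [A]. We prove the case we need.

Apart from Doob's inequalities and basic facts about weak convergence and counting processes, we use one result.

**Martingale CLT** [EK, Theorem 7.1.4]. *Let $M_n$ be square-integrable $\mathbb R^d$-valued martingales starting at $0$, with jumps bounded by constants that tend to $0$. Suppose their predictable covariations are continuous and $\langle M_n^i,M_n^j\rangle(t)\to c_{ij}(t)$ in probability for each $t$, where $c$ is continuous and deterministic. Then $M_n$ converges in law to the continuous centered Gaussian process with covariances $c_{ij}(s\wedge t)$.*

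## 2. Proof of Theorem 1

Condition on $X_n(0)$, using Skorokhod's representation for this one variable. We may then assume that $\hat X_n(0)$ is deterministic and tends to a number $\xi$. In particular, $X_n(0)>n$ for large $n$.

It suffices to prove convergence on $[0,T]$ for each $T$. Put $H=T+w+1$, and let $\|\cdot\|$ be the supremum norm on $[0,H]$. We often omit the index $n$. For a càdlàg function $f$ with $f(0)=0$, put
$$If(t)=e^{\theta t}f(t)-\theta\int_0^te^{\theta s}f(s)\,ds.$$
This is $\int_0^te^{\theta s}df(s)$, integrated by parts. The operator $I$ is linear and bounded for $\|\cdot\|$. The solution of (1) is
$$e^{\theta t}\hat X^\tau(t)=\xi+I\hat A(t\wedge\tau)-I\hat D(t)-IW^\tau(t).\tag{2}$$

### Step 1. A pathwise identity

Consider an auxiliary queue $Q^\tau$. It starts with the $Q(0)=X_n(0)-n$ waiting customers, and every arrival up to time $\tau$ joins it. Each point of $S$ removes its first customer, if there is one. Its abandonment count $L^\tau$ is determined by the patience times in case (a), and equals $\Pi(\theta\int_0^tQ^\tau ds)$ in case (b).

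Let $Z(\tau)$ be the first point of $S$ that finds this queue empty. Before $Z(\tau)$ we have $X_n^\tau=n+Q^\tau$, and at $Z(\tau)$ a server becomes free. Hence
$$V_n(\tau)=Z(\tau)-\tau\quad\text{whenever }Z(\tau)>\tau.$$

Define the scaled noises
$$\hat S_n(t)=\frac{S(t)-n\mu t}{\sqrt n},\qquad N^\tau(t)=\frac1{\sqrt n}\Big(L^\tau(t)-\theta\int_0^tQ^\tau(s)\,ds\Big),$$
and put
$$Y^\tau(t)=n^{-1}\big[Q(0)+IA_n(t\wedge\tau)-IS(t)-\sqrt n\,IN^\tau(t)\big].$$
Before $Z(\tau)$ we have $dQ^\tau+\theta Q^\tau dt=dA_n(t\wedge\tau)-dS-\sqrt n\,dN^\tau$. Multiplying by $e^{\theta t}$ and integrating gives
$$e^{\theta t}Q^\tau(t)/n=Y^\tau(t)\quad\text{for }t<Z(\tau),\qquad\text{and so}\qquad Y^\tau(Z(\tau)-)=0.\tag{3}$$
Centering $Q(0)$, $A_n$ and $S$ gives $Y^\tau=y^\tau+G^\tau/\sqrt n$, where
$$y^\tau(t)=\frac{\lambda e^{\theta(t\wedge\tau)}-\mu e^{\theta t}}\theta,\qquad G^\tau(t)=\hat X_n(0)+I\hat A_n(t\wedge\tau)-I\hat S_n(t)-IN^\tau(t).\tag{4}$$

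Let $\Omega_n=\{\|G^H\|<q\sqrt n\}$. Since $y^H\ge q$ on $[0,H]$, (3) shows that $Z(H)>H$ on $\Omega_n$. For $\tau\le H$ we have $Q^\tau=Q^H$ on $[0,\tau]$, so also $Z(\tau)>\tau$ on $\Omega_n$.

If $Z(\tau)>\tau$, then $Q^\tau$ is zero just before $Z(\tau)$ and stays zero. From then on $N^\tau$ is constant, and $Y^\tau$ changes only through the nonincreasing term $-IS$. Thus $Q^\tau(t)/n=e^{-\theta t}Y^\tau(t)^+$ for all $t$. Since $q^\tau(t)=e^{-\theta t}y^\tau(t)^+$, we obtain
$$\|Q^\tau/n-q^\tau\|\le\|G^\tau\|/\sqrt n\qquad\text{on }\Omega_n,\text{ for all }\tau\le H.\tag{5}$$

### Step 2. The noise

Put $R_n(\tau)=IN^\tau(H)$ and $R(\tau)=IW^\tau(H)$. We show that $P(\Omega_n)\to1$ and
$$(\hat A_n,\hat S_n,N^H,R_n)\Rightarrow(\hat A,\hat D,W^H,R)\quad\text{in }D[0,H]^3\times D[0,T].\tag{6}$$

**Case (b).** Let $\hat\Pi_n(u)=(\Pi(nu)-nu)/\sqrt n$. Then $(\hat A_n,\hat S_n,\hat\Pi_n)\Rightarrow(\hat A,\hat D,B_3)$, and
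$$N^\tau(t)=\hat\Pi_n\Big(\frac\theta n\int_0^tQ^\tau ds\Big).$$
For $\tau,t\le H$, the argument of $\hat\Pi_n$ is at most $\theta H(Q(0)+A_n(H))/n=O_P(1)$. Hence $\sup_{\tau\le H}\|G^\tau\|=O_P(1)$, and $P(\Omega_n)\to1$. By (5), the argument is $\Lambda^\tau(t)+o_P(1)$, uniformly in $\tau$ and $t$. Since $B_3$ is continuous, $N^\tau(t)=\hat\Pi_n(\Lambda^\tau(t))+o_P(1)$ uniformly. This gives (6).

**Case (a): the martingale in $t$.** By FCFS, for $\tau\le H$ the processes $Q^\tau$ and $L^\tau$ count those customers in $Q^H$ and $L^H$ who arrived by time $\tau$. Initial customers count as arriving at time $0$.

So for $\sigma\le\tau\le H$, the processes $A_n$, $S$, $L^\sigma$ and $L^\tau-L^\sigma$ are counting processes without common jumps. In the natural filtration of the queue, their intensities are $n\lambda$, $n\mu$, $\theta Q^\sigma$ and $\theta(Q^\tau-Q^\sigma)$. Therefore $\hat A_n$, $\hat S_n$, $N^\sigma$ and $N^\tau-N^\sigma$ are orthogonal martingales, and
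$$\langle N^\sigma,N^\tau\rangle(t)=\frac\theta n\int_0^tQ^\sigma ds.$$
Since $Q^\tau\le Q(0)+A_n(H)$, Doob's inequality gives
$$E\|N^\tau\|^2\le4\theta H\,(Q(0)/n+\lambda H)=O(1).\tag{7}$$
Hence $\|G^\tau\|=O_P(1)$ for each fixed $\tau$, and $P(\Omega_n)\to1$. By (5), $\langle N^\sigma,N^\tau\rangle(t)\to\Lambda^\sigma(t)$ in probability. All jumps have size $n^{-1/2}$, so the martingale CLT gives, for any $\tau_0,\dots,\tau_m\le T$,
$$(\hat A_n,\hat S_n,N^H,N^{\tau_0},\dots,N^{\tau_m})\Rightarrow(\hat A,\hat D,W^H,W^{\tau_0},\dots,W^{\tau_m}).\tag{8}$$
In particular, (6) holds with $R_n$ and $R$ restricted to any finite grid.

**Case (a): the martingale in $\tau$.** Number the customers in FCFS order. Let customer $i$ have arrival time $a_i$ and patience $p_i$, and put $\mathcal F_i=\sigma(A_n,S,p_1,\dots,p_i)$. Let $v_i$ be the time customer $i$ would spend in the auxiliary queue if $p_i$ were infinite. By FCFS, $v_i$ is $\mathcal F_{i-1}$-measurable. With $k(\tau)=Q(0)+A_n(\tau)$,
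$$\sqrt n\,N^\tau(t)=\sum_{i\le k(\tau)}\big[\mathbf 1\{p_i\le b_i\}-\theta\,(p_i\wedge b_i)\big],\qquad b_i=v_i\wedge(t-a_i)^+.$$
The variable $p_i$ is independent of $\mathcal F_{i-1}$, and $P(p_i\le b)=\theta E(p_i\wedge b)$ for every $b\ge0$. So the summands are bounded martingale differences. Also, $k(\tau)$ is integrable and $\mathcal F_0$-measurable. Hence, for every $t$, the process $\tau\mapsto N^\tau(t)$ is a martingale for $(\mathcal F_{k(\tau)})$. By linearity, so is $R_n$.

Take $\tau_j=jT/m$ and $\Delta_{n,j}=R_n(\tau_{j+1})-R_n(\tau_j)$. Doob's inequality for the submartingales $(|R_n(\tau)-R_n(\tau_j)|-\varepsilon)^+$ gives
$$P\Big(\max_{j<m}\ \sup_{\tau_j\le\tau\le\tau_{j+1}}|R_n(\tau)-R_n(\tau_j)|\ge2\varepsilon\Big)\le\frac1\varepsilon\sum_{j<m}E(|\Delta_{n,j}|-\varepsilon)^+.\tag{9}$$
By (8), $\Delta_{n,j}$ converges in law to a centered Gaussian variable with variance
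$$\theta\int_0^He^{2\theta s}\big(q^{\tau_{j+1}}(s)-q^{\tau_j}(s)\big)ds\le C/m,$$
where $C$ does not depend on $j$ or $m$. By (7), $\Delta_{n,j}$ is bounded in $L^2$, so the expectations in (9) converge.

Since $(|x|-\varepsilon)^+\le x^4/\varepsilon^3$, the limit of the right side of (9) is at most $3C^2/(m\varepsilon^4)$. This tends to $0$ as $m\to\infty$. So convergence on grids extends to (6).

### Step 3. Reading off the limit

On $\Omega_n$, no server of the original system is idle during $[0,H]$. On that interval, (3), (4) and conservation of customers give
$$\hat D_n=\hat S_n,\qquad \hat X_n(t)=e^{-\theta t}G^H(t),\qquad \hat L_n=\hat X_n(0)+\hat A_n-\hat D_n-\hat X_n.$$

By (6), $\sup_{\tau\le T}|G^\tau(H)|=O_P(1)$. Also, $y^\tau(H)\le y^T(H)<0$ for $\tau\le T$. So, with probability tending to one, $\Omega_n$ occurs and $Y^\tau(H)<0$ for all $\tau\le T$. By (3), this forces $\tau<Z(\tau)\le H$.

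On this event $IN^\tau(Z(\tau)-)=R_n(\tau)$, because $N^\tau$ has stopped changing before $Z(\tau)$. Since $\mu e^{\theta w}=\lambda$, the equation $Y^\tau(Z(\tau)-)=0$ becomes
$$\frac{\lambda e^{\theta\tau}}\theta\,\sqrt n\,\big(e^{\theta(V_n(\tau)-w)}-1\big)=\hat X_n(0)+I\hat A_n(\tau)-I\hat S_n(Z(\tau)-)-R_n(\tau).\tag{10}$$

The right side is $O_P(1)$ uniformly in $\tau\le T$. Hence $\sup_{\tau\le T}|V_n(\tau)-w|=O_P(n^{-1/2})$, and we may linearize the exponential. Since $I\hat S_n$ has a continuous limit, we may also replace $Z(\tau)-$ by $\tau+w$. Thus, uniformly in $\tau\le T$,
$$\lambda e^{\theta\tau}\hat V_n(\tau)=\hat X_n(0)+I\hat A_n(\tau)-I\hat S_n(\tau+w)-R_n(\tau)+o_P(1).$$

Up to uniform errors $o_P(1)$, all five processes are now bounded linear functions of $\hat X_n(0)$ and the vector in (6). They therefore converge jointly.

By (2), the limit of $\hat X_n(t)$ is $\hat X^H(t)$. This equals $\hat X^t(t)$, because $W^H=W^t$ on $[0,t]$. The limit of $\hat V_n$ is given by
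$$\lambda e^{\theta\tau}\hat V(\tau)=\xi+I\hat A(\tau)-I\hat D(\tau+w)-R(\tau).\tag{11}$$
Since $W^\tau$ is constant after $\tau+w$, we have $R(\tau)=IW^\tau(\tau+w)$. By (2), the right side of (11) is therefore
$$e^{\theta(\tau+w)}\hat X^\tau(\tau+w)=\lambda e^{\theta\tau}\,\hat X^\tau(\tau+w)/\mu.$$
This proves Theorem 1. ∎

## 3. The two limits, and the steady state

In both cases, $R(\tau)$ is centered Gaussian with variance
$$\kappa(\tau)=\int_0^{\tau+w}e^{2\theta s}d\Lambda^\tau(s)=\frac{(\lambda-\mu)(e^{2\theta\tau}-1)}{2\theta}+\frac{(\lambda-\mu)^2e^{2\theta\tau}}{2\theta\mu}.$$
Adding the variances in (11) gives, in both cases,
$$\lambda e^{\theta\tau}\hat V(\tau)-\xi\ \sim\ \mathcal N\Big(0,\ \frac{\lambda^2e^{2\theta\tau}}{\theta\mu}-\frac\lambda\theta\Big),\quad\text{independently of }\xi.\tag{12}$$

**The actual waiting time.** In case (a), $E\,R(\sigma)R(\tau)=\kappa(\sigma\wedge\tau)$. So the Gaussian process in (12) has independent increments, and $\hat V$ is the Ornstein–Uhlenbeck process
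$$d\hat V=-\theta\hat V\,d\tau+\sqrt{2/\mu}\;dB.$$

**The shared clock gives a different process.** Take $\tau\ge w$. For $0<s\le w$, put $s'=\Lambda^0(s)/(\theta q)$. Then $s'<s$ and $\Lambda^\tau(s')=\Lambda^0(s)$. In case (b), the Itô isometry gives
$$E\,R(0)R(\tau)=\int_0^we^{\theta(s+s')}d\Lambda^0(s)<\kappa(0),$$
whereas in case (a) this covariance equals $\kappa(0)$. The other terms in (11) are the same in both cases and independent of $R$. So the two laws of $\hat V$ differ, already for $\xi=0$.

Thus the formula of [TW], with one Brownian motion $B_3$ for all $\tau$, is correct for their construction. For the actual virtual waiting time it gives the right one-dimensional laws, but the process limit requires the field in (a).

**Steady state.** If each system starts in its stationary distribution, then $\hat X_n(0)\Rightarrow\mathcal N(0,\lambda/\theta)$ by [W]. Theorem 1 and (12) at $\tau=0$ give
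$$\sqrt n\,(V_n(\infty)-w)\Rightarrow\mathcal N\big(0,1/(\theta\mu)\big).$$
This is Theorem 6.4 of [TW].

## 4. The general first-passage theorems

Talreja and Whitt also prove three results that take limits for other processes as hypotheses. None was needed above. All three follow from the next lemma, which is the usual delta-method argument for quantiles [V, Chapter 21], with a parameter and a boundary.

**Lemma 2.** *Let $K$ be a compact metric space and let $c_n\to\infty$. Let $f$ and $g$ be continuous on $K\times[0,\infty)$, with $f'=\partial f/\partial s$ continuous and positive. Suppose that each $f(p,\cdot)$ has a zero $z(p)\ge0$, and that $c_n(f_n-f)\to g$ locally uniformly. Put*
$$z_n(p)=\inf\{s\ge0:f_n(p,s)\ge0\},\qquad h(p)=-\frac{g(p,z(p))}{f'(p,z(p))}.$$
*Then, uniformly on $K$,*
$$c_n(z_n-z)=\max(h,-c_nz)+o(1).$$
*The same holds with $f_n>0$ in the definition of $z_n$.*

*Proof.* Since $f$ is continuous and strictly increasing in $s$, the functions $z$ and $h$ are continuous. Restrict to $s\le1+\max z$, and write $r=c_n(s-z(p))$. By the mean value theorem, uniformly in $(p,s)$,
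$$c_nf_n(p,s)=r\,f'(p,\tilde s)+g(p,s)+o(1),$$
with $\tilde s$ between $s$ and $z(p)$.

On this compact set, $f'$ is bounded away from zero and $g$ is bounded. So there is $C>\max|h|$ such that, for large $n$ and $|r|\ge C$, the expression has the sign of $r$. This is also the sign of $r-h(p)$. For $|r|\le C$, uniform continuity shows that the expression equals $f'(p,z(p))\,(r-h(p))+o(1)$.

Hence, for each $\varepsilon>0$ and all large $n$, $f_n(p,s)$ has the strict sign of $r-h(p)$ whenever $|r-h(p)|\ge\varepsilon$. It follows that $|z_n-(z+h/c_n)^+|\le\varepsilon/c_n$, which is the claim. ∎

In the first two applications, the systems are FCFS $G/G/n+G$ queues, $c_n\to\infty$ and $c_n/n\to0$. The assumed limits are continuous, so by Skorokhod's representation we may take the convergence to be almost sure and locally uniform. The conclusions then hold jointly with the assumed limits.

**Critical loading [TW, Theorem 3.1].** *Suppose that*
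$$c_n(D_n/n-\bar D,\ L_n/n-\bar L,\ X_n/n-1)\Rightarrow(\hat D,\hat L,\hat X),$$
*where the limit is continuous, $\bar L$ is constant, and $\bar D'$ is continuous and positive. Then $c_nV_n\Rightarrow\hat X^+/\bar D'$.*

*Proof.* A virtual customer arriving at $t$ waits until $X_n(t)-n+1$ earlier customers have left. While it waits, all service completions and some abandonments count toward this number. So, as observed in [TW], $V_n(t)$ lies between the two passage times $z_n(t)$ for
$$f_n(t,s)=n^{-1}\big[F_n(t+s)-F_n(t)-X_n(t)+n-1\big],\qquad F_n=D_n+L_n\ \text{ or }\ F_n=D_n.$$
For both choices, $f(t,s)=\bar D(t+s)-\bar D(t)$, $z=0$ and $h=\hat X/\bar D'$. Apply Lemma 2 with $K=[0,T]$. ∎

**Stopped arrivals [TW, Theorem 4.2].** *Suppose that $c_n(X_n^\tau(t)/n-\bar X^\tau(t))\Rightarrow\hat X^\tau(t)$ as processes in $(\tau,t)$, with $\bar X$ and $\hat X$ continuous. Suppose that the fluid outflow rate $\rho^\tau(t)=-\partial_t\bar X^\tau(t)$ is positive and jointly continuous on $t\ge\tau$, and that $\bar X^\tau(\tau+\bar V(\tau))=1$ with $\bar V(\tau)\ge0$. Put*
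$$h(\tau)=\frac{\hat X^\tau(\tau+\bar V(\tau))}{\rho^\tau(\tau+\bar V(\tau))}.$$
*Then $c_n(V_n-\bar V)\Rightarrow h$ if $\bar V>0$ everywhere, and $c_nV_n\Rightarrow h^+$ if $\bar V\equiv0$.*

*Proof.* Apply Lemma 2 to $f_n(\tau,s)=(n-1-X_n^\tau(\tau+s))/n$, for which $z=\bar V$. ∎

Joint continuity of $\rho$ is also required in [TW], through their use of the next result.

**Two-parameter Puhalskii theorem [TW, Theorem 2.9].** *Let $c_n\to\infty$ and $c_n(x_n-x,\,y_n-y)\to(u,v)$ locally uniformly on $[0,\infty)^2$, with $x,y,u,v$ continuous. Suppose that each $x(a,\cdot)$ is unbounded above, that $x'=\partial x(a,s)/\partial s$ is continuous and positive, and that $x_n(a,0)\le y_n(a,t)$ for all $a,t$. Let*
$$z_n(a,t)=\inf\{s\ge0:x_n(a,s)>y_n(a,t)\},$$
*and define $z$ in the same way from $x$ and $y$. Then, locally uniformly,*
$$c_n(z_n-z)(a,t)\to h(a,t)=\frac{v(a,t)-u(a,z(a,t))}{x'(a,z(a,t))}.$$

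*Proof.* Apply Lemma 2 to $f_n((a,t),s)=x_n(a,s)-y_n(a,t)$, with $K$ a rectangle. Since $f_n(p,0)\le0$, we have $h\ge0$ wherever $z=0$. So $z$ is bounded away from zero on each compact set $\{h\le-\varepsilon\}$, and $\max(h,-c_nz)\to h$ uniformly. ∎

The condition at $s=0$ holds under the usual normalization $x_n(a,0)=0\le y_n$. In [TW] this normalization is printed only for $a=0$, but a condition is needed for all $a$. For example, take $x=a+s$, $x_n=x+a/c_n$ and $y_n=y=t$. For $t<a$ both passage times are $0$, while $h=-a$.
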